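\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Zbar}{\overline{\mathbf{Z}}}
\newcommand{\Qab}{\mathbf{Q}^{\rm ab}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
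\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Potential equivalence in $p$-adic families]{On the potential equivalence of Galois representations in $p$-adic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one finite set of Frobenius elements, with eigenvalues taken modulo roots of unity, decides potential equivalence for all semisimple $p$-adic Galois representations of a number field with given dimension, ramification set and residual trace field. No bound on the coefficient fields is required, so the criterion holds on entire deformation spaces. We deduce that the fields generated by Frobenius eigenvalues grow over $\Qab$ along pure $p$-adic families of any dimension and slope, and we obtain a local-global principle for the splitting of abelian varieties of unbounded dimension.
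\end{abstract}

\subjclass[2020]{11F80 (Primary); 11F33, 11G10 (Secondary)}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field, fix a prime $p$ and an integer $n\geqslant 1$, and let $S$ be a finite set of places of $K$ containing those above $p$ and $\infty$. Write $G$ for the Galois group of the maximal extension of $K$ unramified outside $S$, and choose an arithmetic Frobenius element $\Fr_v\in G$ for each $v\notin S$. Two continuous semisimple representations
\[
\rho,\rho':G\longrightarrow\GL_n(\Qbar_p)
\]
are \emph{potentially equivalent} if they become isomorphic on an open subgroup of $G$. For the Tate modules of two abelian varieties, this means that the varieties are isogenous over $\overline{K}$. The corresponding local notion is the following: for $a,b\in\GL_n(\Qbar_p)$, write $a\sim b$ if the eigenvalues of $a$ and $b$, suitably ordered, differ by roots of unity. Potentially equivalent representations satisfy
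\begin{equation}\label{eq:loc}
\rho(\Fr_v)\sim\rho'(\Fr_v)
\end{equation}
for every $v\notin S$. Patankar and Rajan \cite{PR1} proved the converse, assuming (\ref{eq:loc}) only on a set of density one.

For representations defined over a fixed finite extension $E/\bQ_p$, Faltings \cite[\S5]{Fal} showed that isomorphism can be tested at a finite set of primes. Das and Rajan \cite{DR} extended his criterion to potential equivalence, and Aniruddha and Saha \cite{AnS} studied potential equivalence over a fixed larger coefficient ring. These results on potential equivalence rest on the fact that, once the coefficients are fixed, the roots of unity in (\ref{eq:loc}) have bounded order. The resulting set of primes therefore depends on $E$.

This leaves open whether one finite set can serve for all the members of a $p$-adic family. Their coefficient fields contain more and more roots of unity, as already happens for the newforms of level $Np^r$ as $r$ grows. What stays fixed in a family is the residual representation. So fix a finite field $\bF\subseteq\overline{\bF}_p$, and let $\cR=\cR(K,S,n,\bF)$ be the set of isomorphism classes of continuous semisimple $\rho:G\rightarrow\GL_n(\Qbar_p)$ such that
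\begin{equation}\label{eq:res}
\textrm{the characteristic polynomial of $\rho(g)$ reduces into $\bF[X]$ for all $g\in G$.}\tag{res}
\end{equation}
Our main result answers the question for all of $\cR$ at once.

\begin{thmA}[Theorem~\ref{thm:criterion}]
There is a finite set $T$ of primes of $K$, disjoint from $S$ and depending only on $(K,S,n,\bF)$, such that two representations $\rho,\rho'\in\cR$ are potentially equivalent if and only if $\rho(\Fr_v)\sim\rho'(\Fr_v)$ for all $v\in T$.
\end{thmA}

Nothing is assumed about the behaviour of $\rho$ and $\rho'$ at $p$, about the size of their images, or about the algebraicity of their traces. Taking $\rho'$ trivial, we see for instance that $\rho\in\cR$ has finite image as soon as the eigenvalues of $\rho(\Fr_v)$ are roots of unity for the finitely many $v\in T$.

\medskip

Our second aim is to apply Theorem~A in the way that Faltings applied his criterion. Fix an integer $w\geqslant 0$, and consider the condition that for all $v\notin S$:
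\begin{equation}\label{eq:pure}
\textrm{the eigenvalues of $\rho(\Fr_v)$ are Weil integers of absolute value $\mathbf{N}(v)^{w/2}$.}\tag{pure}
\end{equation}
For a set $\Sigma$ of such representations, let $L_v(\Sigma)\subseteq\Qbar$ be the field generated over $\Qab$ by the eigenvalues of $\rho(\Fr_v)$ for all $\rho\in\Sigma$.

\begin{thmB}[Theorem~\ref{thm:growth}]
Let $\Sigma\subseteq\cR$ be a set of representations satisfying {\rm(\ref{eq:pure})} which meets infinitely many potential equivalence classes. Then
\[
[L_v(\Sigma):\Qab]=\infty
\]
for some $v\in T$. If the members of $\Sigma$ have connected monodromy groups, then this holds for a set of primes $v$ of density one.
\end{thmB}

The hypothesis on $\Sigma$ is clearly necessary. By Proposition~\ref{prop:class}, it holds for any infinite set of irreducible, non-induced representations no two of which are twists of each other.

Statements of this kind originate with Hida \cite{Hid1,Hid2}, who treated ordinary families of elliptic and Hilbert modular forms. The idea of combining the finiteness of Weil numbers with a rigidity statement for $p$-adic power series is his. Theorem~B holds in every dimension and over every number field, and needs neither ordinarity nor automorphy. On the other hand, Hida's theorems concern the smaller fields generated by the \emph{traces} of Frobenius, and we do not prove that these grow in our generality (see Remark~\ref{rem:traces}).

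\medskip

The last application is to abelian varieties. Let $A/K$ have good reduction outside $S$, and suppose that ${\rm End}_K(A)\otimes\bQ$ contains a number field $M$ (with the same identity) such that $2\dim A=n[M:\bQ]$. Then $V_p(A)\otimes_{\bQ_p}\Qbar_p$ is the sum of $n$-dimensional representations $V_\lambda$ indexed by the embeddings $\lambda:M\hookrightarrow\Qbar_p$. For an abelian variety $X$ over any field, let $s(X)$ be the largest dimension of a simple factor of $X$ over the algebraic closure.

\begin{thmC}
Let $A/K$ be as above, and assume that every $V_\lambda$ satisfies {\rm(\ref{eq:res})}. Then
\[
2s(A)\leqslant n^3\prod_{v\in T}\bigl(2s(A_v)\bigr)^n,
\]
where $T$ is the set in Theorem~A and $A_v$ is the reduction of $A$ at $v$.
\end{thmC}

Thus if $A$ splits into small pieces modulo each prime of $T$, then it splits into small pieces over $\overline{K}$. Murty--Patankar \cite{MP} and Zywina \cite{Zyw} compare the splitting of one abelian variety with that of its reductions at sets of primes of positive density. In Theorem~C the set of primes is finite and fixed, while $A$ varies and its dimension is unbounded. For example, a single set $T$ serves for the newform quotients of all the Jacobians $J_1(Np^r)$, $r\geqslant 0$ (Corollary~\ref{cor:modular}).

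\medskip

We end with an outline of the proof of Theorem~A. Pairs $(\rho,\rho')$ are points of finitely many Noetherian deformation spaces. Noetherian induction does not apply directly, because (\ref{eq:loc}) defines a countable union of closed subsets, which can be Zariski dense. Instead we take counterexamples for larger and larger sets $T$ and pass to a limit along an ultrafilter. The ratios of Frobenius eigenvalues become units, in the absolute integral closure of a complete local domain, whose values are roots of unity at almost all of our points. The key step (Theorem~\ref{thm:rank}) is that the group of \emph{all} principal units with this property has finite $\bZ_p$-rank. Finitely many of them then control the others, and this gives a contradiction.

\medskip

\noindent\emph{Notation and conventions.}
We fix embeddings of $\Qbar$ into $\bC$ and $\Qbar_p$. We write $\Zbar_p$ for the valuation ring of $\Qbar_p$ and normalize ${\rm ord}_p(p)=1$. A \emph{Weil integer of absolute value $c$} is an algebraic integer all of whose conjugates have absolute value $c$. The \emph{monodromy group} of a representation is the Zariski closure of its image. By the Hermite--Minkowski theorem, $G$ has only finitely many open subgroups of each index.

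\section{Torsion values of $p$-adic functions}\label{sec:torsion}

This section is pure commutative algebra. We bound the number of independent units of a complete local domain which take torsion values along a generic family of points.

\subsection{Generic families of points}

Let $\cC$ be the class of complete Noetherian local rings with finite residue field of characteristic $p$. A \emph{point} of a $\bZ_p$-algebra $R$ is a $\bZ_p$-algebra homomorphism $x:R\rightarrow\Zbar_p$. If $R\in\cC$, then $x$ is local, because every subring of $\overline{\bF}_p$ is a field. It is then continuous, because $\fm_R$ is finitely generated. In particular
\begin{equation}\label{eq:powers}
x(u^c)=x(u)^c\quad\textrm{for all $u\in 1+\fm_R$ and $c\in\bZ_p$.}
\end{equation}

Now let $R\in\cC$ be a domain of characteristic zero, and let $R^+$ be its integral closure in an algebraic closure of its fraction field. Every finite $R$-subalgebra of $R^+$ is a domain, and so belongs to $\cC$. Hence $R^+$ is a local ring with residue field algebraic over $\bF_p$, and $\dim R^+=\dim R$. Let $\fm^+$ be its maximal ideal. The group $1+\fm^+$ is a $\bZ_p$-module, and (\ref{eq:powers}) holds for the points of $R^+$. Every point of $R$ extends to $R^+$, by the lying-over theorem.

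Let $I$ be a set with an ultrafilter $\cU$. A statement holds for \emph{almost all} $i\in I$ if it holds on a set belonging to $\cU$.

\begin{defn}
A family $(x_i)_{i\in I}$ of points of $R^+$ is \emph{generic} if, for every nonzero $f\in R$, we have $x_i(f)\neq 0$ for almost all $i$.
\end{defn}

The same then holds for every nonzero $f\in R^+$, since $f$ divides a nonzero element of $R$. For the rest of this section we fix a generic family, and set
\[
U:=\{u\in 1+\fm^+\;:\;x_i(u)\in\mu_{p^\infty}\ \textrm{for almost all $i$}\}.
\]
By (\ref{eq:powers}), this is a $\bZ_p$-submodule of $1+\fm^+$.

\subsection{Orders of vanishing}

For $f\in R^+$ put $\nu_i(f):={\rm ord}_p(x_i(f))\in[0,\infty]$. If $f\in\fm^+$ is nonzero, then $0<\nu_i(f)<\infty$ for almost all $i$.

\begin{defn}
For nonzero $f,f'\in\fm^+$, write $f\ll f'$ if for every integer $k\geqslant 1$ we have $\nu_i(f')\geqslant k\,\nu_i(f)$ for almost all $i$.
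\end{defn}

The next lemma is a version of the classical bound for the number of archimedean classes of a valuation on a local domain (\emph{cf.} \cite{Abh}).

\begin{lem}\label{lem:chain}
If $f_1\ll f_2\ll\cdots\ll f_r$, then $r\leqslant\dim R$.
\end{lem}

\begin{proof}
Let $\fp_j$ be the set of $h\in R^+$ for which there is an integer $k\geqslant 1$ such that $k\,\nu_i(h)\geqslant\nu_i(f_j)$ for almost all $i$. This is an ideal containing $f_j$, and it is proper because $\nu_i(f_j)>0$. It is also prime. Indeed, if $k\,\nu_i(hh')\geqslant\nu_i(f_j)$ for almost all $i$, then one of the two inequalities
\[
2k\,\nu_i(h)\geqslant\nu_i(f_j),\qquad 2k\,\nu_i(h')\geqslant\nu_i(f_j)
\]
holds for almost all $i$, since $\cU$ is an ultrafilter. The relation $f_j\ll f_{j+1}$ gives $\fp_{j+1}\subseteq\fp_j$ and $f_j\notin\fp_{j+1}$. Thus $0\subsetneq\fp_r\subsetneq\cdots\subsetneq\fp_1$ is a chain of primes of $R^+$ of length $r$.
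\end{proof}

Recall that a root of unity $\zeta$ of order $p^e>1$ satisfies
\begin{equation}\label{eq:zeta}
{\rm ord}_p(\zeta-1)=\frac{1}{p^{e-1}(p-1)}.
\end{equation}

\begin{lem}\label{lem:division}
Let $u\in U$ have infinite order.
\begin{enumerate}
\item We have $u-1\ll p$.
\item Let $u'\in U$ satisfy $\nu_i(u'-1)\geqslant\nu_i(u-1)$ for almost all $i$. Then there is $c\in\bZ_p$ such that either $u'=u^c$ or $u-1\ll u'u^{-c}-1$.
\end{enumerate}
\end{lem}

\begin{proof}
For almost all $i$, the value $\zeta_i:=x_i(u)$ is a root of unity, say of order $p^{e_i}$. For each $k\geqslant 0$ the element $u^{p^k}-1$ is nonzero, so $e_i>k$ for almost all $i$ by genericity. For these $i$ we have $\nu_i(u-1)\leqslant p^{-k}$ by (\ref{eq:zeta}), which proves (1).

In the situation of (2), formula (\ref{eq:zeta}) shows that the order of $x_i(u')$ divides $p^{e_i}$ for almost all $i$. For these $i$ write $x_i(u')=\zeta_i^{c_i}$ with $c_i\in\bZ_p$. Since $\bZ_p$ is compact, the $c_i$ have a limit $c$ along $\cU$. Given $k$, we have $c_i\equiv c\pmod{p^k}$ for almost all $i$, and then
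\[
x_i(u'u^{-c})=\zeta_i^{c_i-c}
\]
is a power of $\zeta_i^{p^k}$. By (\ref{eq:zeta}) again, $\nu_i(u'u^{-c}-1)\geqslant p^k\nu_i(u-1)$ for almost all $i$. As $k$ is arbitrary, this proves (2).
\end{proof}

\subsection{The rank of $U$}

\begin{thm}\label{thm:rank}
We have $\dim_{\bQ_p}(U\otimes_{\bZ_p}\bQ_p)\leqslant\dim R-1$.
\end{thm}

\begin{proof}
We claim that every free $\bZ_p$-submodule $W\subseteq U$ of rank $r\geqslant 1$ contains elements $w_1,\dots,w_r\neq 1$ with
\[
w_1-1\ll w_2-1\ll\cdots\ll w_r-1.
\]
This is clear for $r=1$. For $r>1$, take a basis $u_1,\dots,u_r$ of $W$. Since $\cU$ is an ultrafilter, we may order it so that $\nu_i(u_j-1)\geqslant\nu_i(u_1-1)$ for all $j$ and almost all $i$. No $u_j$ with $j\geqslant 2$ is a $\bZ_p$-power of $u_1$. By Lemma~\ref{lem:division}(2), after multiplying each of them by such a power, we may therefore assume that $u_1-1\ll u_j-1$ for all $j\geqslant 2$.

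Let $W'$ be the span of $u_2,\dots,u_r$. Every $w\in W'$ satisfies
\[
\nu_i(w-1)\geqslant\min_{j\geqslant 2}\nu_i(u_j-1)
\]
for all $i$, so $u_1-1\ll w-1$ whenever $w\neq 1$. The claim follows by taking $w_1=u_1$ and applying induction to $W'$.

The element $w_r$ has infinite order, so $w_r-1\ll p$ by Lemma~\ref{lem:division}(1). Lemma~\ref{lem:chain} now gives $r+1\leqslant\dim R$.
\end{proof}

\begin{rem}
For $R=\bZ_p[[X]]$ and points $X\mapsto\zeta-1$ with $\zeta\in\mu_{p^\infty}$, the theorem says that some power of any $u\in U$ has the form $(1+X)^c$. This is the rigidity lemma used in \cite{Hid1}. For torsion points on subschemes of formal tori, see Monsky \cite{Mon} and Serban \cite{Ser}. In our setting no finite map to a formal torus is given, and we need to control infinitely many units which need not lie in any one finite extension of $R$.
\end{rem}

In the definition of $U$, the set of good indices $i$ depends on the unit. The theorem lets us remove this dependence.

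\begin{cor}\label{cor:uniform}
There is a set $J\in\cU$ with the following property. If $u\in(R^+)^\times$ and $x_i(u)$ is a root of unity for almost all $i$, then $x_i(u)$ is a root of unity for every $i\in J$.
\end{cor}

\begin{proof}
Choose $u_1,\dots,u_r\in U$ spanning $U\otimes_{\bZ_p}\bQ_p$, and let $J\in\cU$ be the set of $i$ for which $x_i(u_1),\dots,x_i(u_r)$ all lie in $\mu_{p^\infty}$. Let $u$ be as in the statement. The residue field of $R^+$ is algebraic over $\bF_p$, so a positive power of $u$ lies in $1+\fm^+$, and hence in $U$. A further positive power is equal to $u_1^{c_1}\cdots u_r^{c_r}$ for some $c_j\in\bZ_p$. We conclude by (\ref{eq:powers}).
\end{proof}

\section{A finite criterion for potential equivalence}\label{sec:criterion}

Here we apply Corollary~\ref{cor:uniform} to Galois deformation rings and prove Theorem~A.

\subsection{A Noetherian property modulo roots of unity}

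For monic $P,P'\in\Qbar_p[X]$ of degree $n$ with nonzero constant terms, write $P\sim P'$ if their roots, suitably ordered, differ by roots of unity.

\begin{prop}\label{prop:noeth}
Let $R\in\cC$, and let $(P_d,P'_d)_{d\in\cD}$ be any family of pairs of monic polynomials of degree $n$ over $R$ whose constant terms are units. Then there is a finite subset $\cD_0\subseteq\cD$ such that, for every point $x$ of $R$,
\[
x(P_d)\sim x(P'_d)\ \textrm{for all $d\in\cD_0$}\quad\Longrightarrow\quad x(P_d)\sim x(P'_d)\ \textrm{for all $d\in\cD$}.
\]
\end{prop}

\begin{proof}
Suppose not, and let $I$ be the set of finite subsets of $\cD$. For each $i\in I$ there is then a point $x_i$ of $R$ such that $x_i(P_d)\sim x_i(P'_d)$ holds for all $d\in i$ but fails for some $d\in\cD$. The sets $\{i\in I:d\in i\}$, for $d\in\cD$, have the finite intersection property. Let $\cU$ be an ultrafilter containing all of them.

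The set
\[
\fq:=\{f\in R\;:\;x_i(f)=0\ \textrm{for almost all $i$}\}
\]
is a prime ideal not containing $p$. It is finitely generated, so $x_i(\fq)=0$ for almost all $i$. Discard the other indices, replace $R$ by $R/\fq$, and extend each $x_i$ to $R^+$. The resulting family is generic.

For each $d\in\cD$, factor
\[
P_d=\prod_{k=1}^n(X-\alpha_{d,k}),\qquad P'_d=\prod_{k=1}^n(X-\alpha'_{d,k}),
\]
with $\alpha_{d,k},\alpha'_{d,k}\in(R^+)^\times$. By the choice of $\cU$, we have $x_i(P_d)\sim x_i(P'_d)$ for almost all $i$. There are only finitely many ways to match the roots, so one matching works for almost all $i$. After renumbering, $x_i(\alpha_{d,k}/\alpha'_{d,k})$ is thus a root of unity for all $k$ and almost all $i$.

Now take any $i$ in the set $J$ of Corollary~\ref{cor:uniform}. Then $x_i(\alpha_{d,k}/\alpha'_{d,k})$ is a root of unity for \emph{every} $d$ and $k$. Hence $x_i(P_d)\sim x_i(P'_d)$ for every $d\in\cD$, contrary to the choice of $x_i$.
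\end{proof}

\subsection{Deformation rings}

There are finitely many continuous homomorphisms $\bar\rho:G\rightarrow\GL_n(\bF)$. For each of them, the lifts of $\bar\rho$ to rings in $\cC$ with residue field $\bF$ are classified by a universal lift
\[
G\longrightarrow\GL_n(R_{\bar\rho}),
\]
where $R_{\bar\rho}\in\cC$ is a $W(\bF)$-algebra with residue field $\bF$. This is the framed version of Mazur's deformation ring \cite[\S1.2]{Maz}, which exists with no hypothesis on $\bar\rho$.

\begin{lem}\label{lem:points}
Every $\rho\in\cR$ is isomorphic to the specialization of one of these universal lifts at a $W(\bF)$-linear point of $R_{\bar\rho}$.
\end{lem}

\begin{proof}
As usual, we may assume that $\rho$ takes values in $\GL_n(\cO_E)$ for a finite extension $E/\bQ_p$ containing $W(\bF)$. We may also assume that its reduction modulo a uniformizer $\varpi$ is block upper triangular, with irreducible diagonal blocks. Adjoin $\varpi^{1/n}$ to $E$, and conjugate by a diagonal matrix so that the $(j,k)$ block is multiplied by $\varpi^{(k-j)/n}$. The blocks below the diagonal were divisible by $\varpi$, and $|k-j|<n$. So the new representation is still integral, and its reduction is block diagonal, hence semisimple.

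By (\ref{eq:res}) and \cite[Lemme~6.13]{DS}, this reduction can be realized over $\bF$. After enlarging $E$ and conjugating once more, it is equal to some $\bar\rho:G\rightarrow\GL_n(\bF)$. Then $\rho$ is a lift of $\bar\rho$ to the ring of elements of $\cO_E$ whose reduction lies in $\bF$. That ring belongs to $\cC$ and has residue field $\bF$, so the universal property applies.
\end{proof}

\begin{cor}\label{cor:noeth}
Every set $\cP$ of primes outside $S$ has a finite subset $\cP_0$ with the following property: if $\rho,\rho'\in\cR$ satisfy {\rm(\ref{eq:loc})} for all $v\in\cP_0$, then they satisfy it for all $v\in\cP$.
\end{cor}

\begin{proof}
For each pair $(\bar\rho,\bar\rho')$, apply Proposition~\ref{prop:noeth} to the ring $R_{\bar\rho}\widehat\otimes_{W(\bF)}R_{\bar\rho'}$, with $\cD=\cP$ and with $P_v,P'_v$ the characteristic polynomials of $\Fr_v$ in the two universal lifts. Let $\cP_0$ be the union of the finitely many finite sets obtained. By Lemma~\ref{lem:points}, every pair $(\rho,\rho')$ comes from a point of one of these rings.
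\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Let $\cP$ be a set of primes outside $S$ of density one. There is a finite subset $T\subseteq\cP$ such that any $\rho,\rho'\in\cR$ satisfying {\rm(\ref{eq:loc})} for all $v\in T$ are potentially equivalent.
\end{thm}

Given Corollary~\ref{cor:noeth}, what remains is a statement about a single pair of representations. It is due to Patankar and Rajan \cite{PR1,PR2}, and we include a proof of the two cases that we use.

\begin{prop}\label{prop:PR}
Let $\rho,\rho'\in\cR$ satisfy {\rm(\ref{eq:loc})} for all $v$ in a set $\cP$. Assume that either
\begin{enumerate}
\item[(i)] $\cP$ has density one; or
\item[(ii)] $\cP$ has positive upper density, and both monodromy groups are connected.
\end{enumerate}
Then $\rho$ and $\rho'$ are potentially equivalent.
\end{prop}

\begin{proof}
Both representations are defined over some finite extension $E/\bQ_p$. All their eigenvalues lie in the compositum of the extensions of $E$ of degree at most $n$, which is finite over $\bQ_p$. Let $m$ be the number of roots of unity in this compositum. Let $\bG\subseteq\GL_n\times\GL_n$ be the monodromy group of $(\rho,\rho')$, and put
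\[
Y:=\{(a,b)\in\bG\;:\;\textrm{$a^m$ and $b^m$ have the same characteristic polynomial}\}.
\]
This is a closed subset stable under conjugation, and it contains the image of $\Fr_v$ for every $v\in\cP$. By the algebraic form of the Chebotarev theorem \cite[Thm.~3]{Raj}, the primes whose Frobenius maps into $Y$ have a density, equal to the proportion of connected components of $\bG$ contained in $Y$.

We claim that $Y$ contains the identity component $\bG^\circ$. In case (i) we have $Y=\bG$. In case (ii), $Y$ contains some component $C$. Let $\bG_1$ and $\bG_2$ be the two projections of $\bG$, which are connected reductive groups. Since $\bG^\circ$ surjects onto $\bG_1$, the component $C$ contains an element $(1,y)$. Here $y$ belongs to
\[
\mathbf{H}:=\{b\;:\;(1,b)\in\bG\},
\]
a closed normal subgroup of $\bG_2$. Every component of a closed normal subgroup of a connected reductive group meets the centre of that group. As $\{1\}\times\mathbf{H}^\circ\subseteq\bG^\circ$, we may therefore take $y$ central in $\bG_2$, and in particular semisimple. Since $(1,y)\in Y$, it follows that $y^m=1$. For any $(a,b)\in\bG^\circ$ we now have $(a,yb)\in C\subseteq Y$ and $(yb)^m=b^m$. Hence $(a,b)\in Y$, as claimed.

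The $m$-th power map on $\bG^\circ$ is dominant, because its differential at the identity is multiplication by $m$. Therefore ${\rm tr}(a)={\rm tr}(b)$ for all $(a,b)\in\bG^\circ$. On the open normal subgroup of $G$ mapping into $\bG^\circ$, the representations $\rho$ and $\rho'$ are semisimple and have the same trace, so they are isomorphic there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take for $T$ the set $\cP_0$ of Corollary~\ref{cor:noeth}, and apply Proposition~\ref{prop:PR}(i).
\end{proof}

\begin{rem}
The proof is not effective: it gives no bound for the primes in $T$.
\end{rem}

\section{Applications}\label{sec:applications}

From now on, $T$ denotes a fixed finite set as in Theorem~\ref{thm:criterion}.

\subsection{Preparations}

For $L=\Qab$, the following lemma is due to Loxton \cite{Lox2}. We argue as Dvornicich and Zannier do in \cite{DZ}.

\begin{lem}\label{lem:weil}
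Let $L$ be a finite extension of $\Qab$, and let $c>0$. Up to multiplication by roots of unity, $L$ contains only finitely many Weil integers of absolute value $c$.
\end{lem}

\begin{proof}
Let $(\omega_j)$ be a basis of $L/\Qab$ consisting of algebraic integers, with dual basis $(\omega_j^*)$ for the trace form. If $\alpha\in L$ is a Weil integer of absolute value $c$, then
\[
\alpha=\sum_j{\rm Tr}_{L/\Qab}(\alpha\omega_j)\,\omega_j^*,
\]
and the traces are cyclotomic integers whose conjugates are bounded independently of $\alpha$. By \cite{Lox1}, such cyclotomic integers are sums of a bounded number of roots of unity. Thus $\alpha=F(\xi)$, where $F(z_1,\dots,z_b)$ is one of finitely many linear forms and $\xi$ is a torsion point of $\bG_m^b$.

Fix $F$, and let $\overline{F}$ be the form with complex conjugate coefficients. Since $\alpha\overline{\alpha}=c^2$, the point $\xi$ lies on the subvariety $Z\subseteq\bG_m^b$ given by
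\[
F(z_1,\dots,z_b)\,\overline{F}(z_1^{-1},\dots,z_b^{-1})=c^2.
\]
By Laurent's theorem \cite{Lau}, the torsion points of $Z$ lie in finitely many cosets $\xi_0\mathbf{T}\subseteq Z$, with $\xi_0$ torsion and $\mathbf{T}$ a subtorus. The function $F$ has no zero on such a coset, so $F(\xi_0t)=F(\xi_0)\chi(t)$ for some character $\chi$ of $\mathbf{T}$. Hence $\alpha$ is a root of unity times one of the finitely many numbers $F(\xi_0)$.
\end{proof}

We next describe the members of one potential equivalence class.

\begin{prop}\label{prop:class}
Let $\Sigma_0\subseteq\cR$ be a potential equivalence class.
\begin{enumerate}
\item There are an open normal subgroup $H_1\subseteq G$ and irreducible representations $\sigma_1,\dots,\sigma_t$ of $H_1$, possibly with repetitions, such that every $\rho\in\Sigma_0$ satisfies
\[
\rho\vert_{H_1}\simeq\bigoplus_{j=1}^t\sigma_j\otimes\chi_j
\]
for some characters $\chi_j$ of finite order.
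\item Up to twist by characters of finite order, $\Sigma_0$ contains only finitely many irreducible representations which are not induced from a proper open subgroup.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\rho_0\in\Sigma_0$, and let $H_0\subseteq G$ be the preimage of the identity component of its monodromy group. Write $\rho_0\vert_{H_0}=\bigoplus_\sigma\sigma^{m_\sigma}$, with the $\sigma$ irreducible and pairwise non-isomorphic. They remain so on every open subgroup of $H_0$. Given $\rho\in\Sigma_0$, choose an open normal subgroup $H\subseteq H_0$ on which $\rho\simeq\rho_0$. Then $W_\sigma:={\rm Hom}_H(\sigma,\rho)$ is a representation of the finite group $H_0/H$ of dimension $m_\sigma$, and evaluation gives an isomorphism
\[
\bigoplus_\sigma\sigma\otimes W_\sigma\simeq\rho\vert_{H_0}.
\]
By Jordan's theorem, some open subgroup of $H_0$, of index bounded in terms of $n$, acts on $\bigoplus_\sigma W_\sigma$ through an abelian group. Only finitely many subgroups can occur in this way as $\rho$ varies. Any open normal subgroup $H_1$ of $G$ contained in all of them satisfies (1).

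Suppose now that $\rho$ is irreducible and not induced. By Clifford theory, $\rho\vert_{H_1}$ is isotypic. So there is only one $\sigma$, and $H_1$ acts on $W_\sigma$ by scalars. The span of $\rho(H_1)$ is ${\rm End}(\sigma)\otimes 1$, and it is normalized by $\rho(G)$. By the Skolem--Noether theorem, the projectivization of $\rho$ is the tensor product of two homomorphisms
\[
a:G\longrightarrow\PGL(\sigma),\qquad b:G/H_1\longrightarrow\PGL_{m_\sigma}(\Qbar_p),
\]
where $a\vert_{H_1}$ is the projectivization of $\sigma$.

The centralizer of $a(H_1)$ in $\PGL(\sigma)$ is trivial. Indeed, an element of it intertwines $\sigma$ with a twist by a character of finite order, and $\sigma$ is irreducible on the kernel of that character. So the relations $a(g)a(h)a(g)^{-1}=a(ghg^{-1})$, for $h\in H_1$, determine $a(g)$ independently of $\rho$. Since $G/H_1$ is finite, there are finitely many possibilities for $b$ up to conjugacy, and hence for the projectivization of $\rho$. Finally, two members of $\Sigma_0$ with the same projectivization differ by a character. This character has finite order, because their determinants agree on an open subgroup.
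\end{proof}

\subsection{Growth of Frobenius fields}

\begin{thm}\label{thm:growth}
Let $\Sigma\subseteq\cR$ be a set of representations satisfying {\rm(\ref{eq:pure})} which meets infinitely many potential equivalence classes. Let $\cP$ be the set of primes $v\notin S$ for which $L_v(\Sigma)$ is finite over $\Qab$. Then $T\not\subseteq\cP$. If the members of $\Sigma$ have connected monodromy groups, then $\cP$ has density zero.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:weil}, for each $v\in\cP$ the matrices $\rho(\Fr_v)$ with $\rho\in\Sigma$ fall into finitely many classes for the relation $\sim$. So for every finite subset $\cP_0\subseteq\cP$, the pigeonhole principle gives $\rho,\rho'\in\Sigma$ which are not potentially equivalent but satisfy (\ref{eq:loc}) for all $v\in\cP_0$.

If $T\subseteq\cP$, the choice $\cP_0=T$ contradicts Theorem~\ref{thm:criterion}. For the second assertion, choose $\cP_0$ as in Corollary~\ref{cor:noeth}. Then $\rho$ and $\rho'$ satisfy (\ref{eq:loc}) for all $v\in\cP$, and Proposition~\ref{prop:PR}(ii) shows that $\cP$ cannot have positive upper density.
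\end{proof}

\begin{rem}\label{rem:traces}
The argument does not extend to the fields generated by traces, because Lemma~\ref{lem:weil} fails for Weil integers which merely have bounded degree over $\Qab$. For an integer $q>1$ and $\zeta\in\mu_{p^\infty}$, the roots of
\[
X^2-(\zeta+\zeta^{-1})X+q
\]
are Weil integers of absolute value $\sqrt{q}$, and they fall into infinitely many classes modulo roots of unity. Otherwise some curve $\alpha y+\overline{\alpha}y^{-1}=z+z^{-1}$ with $|\alpha|=\sqrt{q}$ would have infinitely many torsion points. It would then contain a torsion coset of dimension one, which forces $|\alpha|=1$.
\end{rem}

\subsection{Proof of Theorem~C}

Let $A$, $M$ and $V_\lambda$ be as in the Introduction. The $V_\lambda$ are semisimple by \cite{Fal}, so they belong to $\cR$. For each $v\notin S$ there is a polynomial $P_v\in M[X]$ such that $\lambda(P_v)$ is the characteristic polynomial of $\Fr_v$ on $V_\lambda$ for every $\lambda$ (see \cite[Ch.~II]{Rib}).

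Let $\alpha\in\Qbar$ be a root of $P_v$. Some power of $\alpha$ is a Frobenius eigenvalue of a geometrically simple factor of $A_v$ over a finite field, and so has degree at most $2s(A_v)$ over $\bQ$. Thus the class of $\alpha$ modulo roots of unity has at most $2s(A_v)$ conjugates under ${\rm Gal}(\Qbar/\bQ)$. As $\lambda$ varies, the polynomials $\lambda(P_v)$ therefore fall into at most $(2s(A_v))^n$ classes for $\sim$. By Theorem~\ref{thm:criterion}, the representations $V_\lambda$ fall into at most
\[
h:=\prod_{v\in T}\bigl(2s(A_v)\bigr)^n
\]
potential equivalence classes.

Let $B$ be a simple factor of $A_{\overline{K}}$. Then $D:={\rm End}(B)\otimes\bQ$ is a division algebra. Let $e$ be the degree of its centre, and write $[D:\bQ]=e\delta^2$. Choose a finite extension $K'/K$ over which the factor $B$ and all its endomorphisms are defined, and over which any two potentially equivalent $V_\lambda$ become isomorphic.

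By \cite{Fal}, the representation $V_p(B)\otimes_{\bQ_p}\Qbar_p$ of ${\rm Gal}(\overline{K}/K')$ is semisimple with commutant
\[
D\otimes_{\bQ}\Qbar_p\simeq{\rm M}_\delta(\Qbar_p)^e.
\]
It thus has exactly $e$ non-isomorphic irreducible constituents, each with multiplicity $\delta$. Each of them occurs in some $V_\lambda$, and so has dimension at most $n$. Over $K'$ there are at most $h$ different $V_\lambda$, each with at most $n$ constituents. Hence
\[
e\leqslant nh,\qquad 2\dim B\leqslant e\delta n.
\]
On the other hand, $H_1(B(\bC),\bQ)$ is a nonzero vector space over $D$, so $e\delta^2\leqslant 2\dim B$. It follows that $\delta\leqslant n$, and therefore $2\dim B\leqslant n^3h$. This proves Theorem~C. \qed

\begin{cor}\label{cor:modular}
Fix $N\geqslant 1$ and a prime $p$. There is a finite set $T$ of primes not dividing $Np$ such that, for every $r\geqslant 0$ and every weight two newform $f$ of level dividing $Np^r$ and any nebentypus, the associated abelian variety $A_f/\bQ$ satisfies
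\[
s(A_f)\leqslant 4\prod_{\ell\in T}\bigl(2s(A_{f,\ell})\bigr)^2.
\]
\end{cor}

\begin{proof}
Take $K=\bQ$ and $n=2$, let $S$ consist of the places dividing $Np\infty$, and let $M$ be the Hecke field of $f$. The forms of level dividing $Np^r$, for all $r$, give rise to only finitely many systems of Hecke eigenvalues modulo $p$ away from $Np$ (see \cite{AS}). So a single finite field $\bF$ makes (\ref{eq:res}) hold for all $f$ and $\lambda$, and Theorem~C applies.
\end{proof}

\end{document}
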